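\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\def\C{{\mathbb C}}
\def\sgn{\operatorname{sgn}}
\def\sech{\operatorname{sech}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Closed-form solitary waves of a coupled \lowercase{g}KdV-Schr\"odinger system:\\
classification and new solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generalized Korteweg-de Vries field $u$ with $p$-power nonlinearity,
coupled to a linear Schr\"odinger field $\psi$,
Anco, Hornick, Zhao and Wolf found 22 families of exact solitary waves.
In all of them $p\le4$, $u$ has a sech-squared profile, and $|\psi|^2$ is a polynomial in $u$.
Here the polynomial ansatz is removed.
For every rational $p>3$ other than $4$, it is proved that no travelling wave obeys
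any algebraic relation between $u$ and $|\psi|^2$.
For every integer $p\ge2$, the meromorphic solitary waves are classified:
apart from the polynomial ones there is exactly one new family,
which has $p=2$ and is not of sech-squared form.
For $p=2$ the same list exhausts all algebraic solitary waves.
Exact solitary waves are also obtained for the Schamel power $p=\frac12$,
including a continuous family with a kink in the phase.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a long, weakly nonlinear wave traps a packet of short waves,
the two are often described by an equation of Korteweg-de Vries (KdV) type
together with a linear Schr\"odinger (LS) equation.
Examples are ion-acoustic and electron waves in a plasma \cite{NHMI}
and energy transfer in anharmonic lattices \cite{Cis}.
With a general power nonlinearity, the dimensionless gKdV-LS system is \cite{AHZW}
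\begin{equation}\label{sys}
u_t+s_1u^pu_x+u_{xxx}+s_2(|\psi|^2)_x=0,
\qquad
i\psi_t+\psi_{xx}+ku\psi=0,
\end{equation}
where $s_1,s_2=\pm1$ and $k\ne0$ is real.
The power $p>0$ will be rational, and $u>0$ is assumed when $p$ is not an integer.
The case $p=\frac12$ is Schamel's nonlinearity for trapped electrons \cite{Sch}.

Exact solitary waves for $p=1$ go back to Ref.~\cite{NHMI};
their bifurcations and variational properties have recently been studied by
Hornick and Pelinovsky \cite{HP}.
For $p>1$, the only exact solutions that appear to be known are those of
Anco, Hornick, Zhao and Wolf \cite{AHZW}.
These authors reduced the travelling wave equations to one second-order base ODE
and computed its polynomial solutions symbolically.
They obtained 22 families, with $p=1,2,3,4$.
They also suggested that the bound $p\le4$ is probably caused by the polynomial ansatz,
and that rational solutions of the base ODE might reach higher powers.

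The aim of the present paper is to find out what lies beyond that ansatz.
Call a travelling wave \emph{polynomial} if $|\psi|^2$ is a polynomial in $u$,
\emph{algebraic} if $u$ and $|\psi|^2$ are algebraically dependent,
and \emph{meromorphic} if the profile of $u$ extends to a meromorphic function on $\C$.
The results are as follows.
\begin{itemize}
\item
For rational $p>3$ with $p\ne4$, there is no algebraic travelling wave (Theorem~\ref{thm:high}).
Thus the bound $p\le4$ is not caused by the ansatz.
\item
For $p=3,4$, every meromorphic travelling wave is polynomial,
and for integer $p\ge5$ there is none (Theorem~\ref{thm:mero}).
\item
For $p=2$, the algebraic and the meromorphic solitary waves coincide.
They consist of the polynomial waves and exactly one further family,
\[
u=4k+\frac{3k}{2}\,\frac{\sech^4y}{2+\sech^2y},
\qquad
|\psi|^2=\tfrac98|k|^3\tanh^2y\,(2+\sech^2y)^2,
\]
where $y=|k|(x+\frac{19}{2}k^2t)/\sqrt8$ (Theorem~\ref{thm:p2}).
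\item
For $p=\frac12$, there are explicit solitary waves
with bright, black and grey LS components (Theorem~\ref{thm:schamel}).
\end{itemize}

The classification has three steps:\\
(1) determine all possible branches at infinity of an algebraic solution of the base ODE;\\
(2) use traces and zero counting to exclude, or to bound, the number of branches;\\
(3) show that every meromorphic wave is algebraic.

Steps (1) and (2) are related to Demina's use of Puiseux series for invariant algebraic curves \cite{Dem}
and to Hone's residue test \cite{Hon}.
Step (3) adapts an argument of Eremenko \cite{Ere}.
A difficulty here is that the base ODE has branches at infinity containing free constants,
so the usual finiteness assumption fails.
It is overcome by finding a coefficient in a trace to which these branches cannot contribute.
No computer algebra is used.

Section~\ref{sec:ode} derives the base ODE, and section~\ref{sec:branches} carries out step (1).
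Section~\ref{sec:classify} contains steps (2) and (3).
The new solutions are described in section~\ref{sec:features},
and some remaining questions are listed in section~\ref{sec:conclude}.
Appendix~\ref{sec:identities} verifies the solutions by substitution.

\section{ODE system for phase-modulated travelling waves}\label{sec:ode}

Put $n=p+1$. A phase-modulated travelling wave
\begin{equation}\label{wave}
u=U(\xi),\qquad \psi=e^{i(c\xi/2-\omega t)}B(\xi),\qquad \xi=x-ct,
\end{equation}
with $U$ real and $B$ complex, solves system \eqref{sys} if and only if
\begin{equation}\label{UB}
U''+\tfrac1n s_1U^n+s_2|B|^2-cU=C_1,
\qquad
B''+(kU+\varpi)B=0,
\end{equation}
where $\varpi=\omega+c^2/4$ and $C_1$ is a constant.
Solutions of \eqref{UB} are real-analytic.
Throughout, $|B|$ is assumed to be non-constant, and then so is $U$.
The wave is \emph{solitary} if $U$ and $|B|$ have finite limits as $\xi\to\pm\infty$.

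\subsection{Reduction to the base ODE}

The reduction is that of Ref.~\cite{AHZW}, in a normalization suited to what follows.
The current $J=\operatorname{Im}(\bar BB')$ is constant. Define
\begin{equation}\label{vars}
\begin{gathered}
R=-ns_1s_2|B|^2,\qquad K=ns_1s_2|B'|^2/k,\qquad V=U+v,\qquad v=\varpi/k,\\
\delta=-ns_1k\neq0,\qquad \nu=-n^2J^2/k,\qquad F(U)=U^n-ns_1(cU+C_1),
\end{gathered}
\end{equation}
and let $D=\sqrt{ns_1}\,d/d\xi$. Then system \eqref{UB} gives
\begin{equation}\label{Dsys}
D^2U=R-F(U),\qquad DK=V\,DR,\qquad (DR)^2=4\delta(RK-\nu).
\end{equation}
The function $G=VR-K$ satisfies $DG=R\,DU$. Hence
\begin{equation}\label{energy}
(DU)^2=2Y,\qquad Y=G-W(U),
\end{equation}
where $W$ is a primitive of $F$. Note that $W=U^{n+1}/(n+1)+W_1$,
with $W_1$ a polynomial of degree at most two.

On an interval where $U'\ne0$, regard $G$ as a function of $U$.
Then $R=G_U$ and $K=VG_U-G$, and equations \eqref{Dsys}--\eqref{energy} yield the \emph{base ODE}
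\begin{equation}\label{base}
(G-W)R_U^2=2\delta(RK-\nu),\qquad R_U\not\equiv0 .
\end{equation}
Since $K_U=VR_U$, differentiation gives
\begin{equation}\label{base3}
YR_{UU}+\tfrac12Y_UR_U=\delta(K+VR).
\end{equation}

\subsection{Classes of closed-form waves}

\begin{defn}
A wave \eqref{wave} is \emph{polynomial} if $|B|^2$ is a polynomial in $U$.
It is \emph{algebraic} if $\Pi(U,|B|^2)\equiv0$ for some non-zero polynomial $\Pi$.
For integer $p$, it is \emph{meromorphic} if $U(\xi)$ extends meromorphically to $\C$.
\end{defn}

The polynomial solitary waves are the class enumerated in Ref.~\cite{AHZW}.
The algebraic class is much wider.
By the first equation in \eqref{UB}, it contains every wave for which $U$ satisfies
an autonomous first-order algebraic ODE.
In particular, it contains all profiles that are algebraic in $\xi$, in $e^{\lambda\xi}$,
or in an elliptic function, including branched profiles such as $\sech^{2/p}(\lambda\xi)$.

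\begin{lem}\label{lem:alg}
For an algebraic wave, $G$ is an algebraic function of $U$.
\end{lem}

\begin{proof}
The function $R(U)$ is algebraic, and ODE \eqref{base} can be written as
\[
(R_U^2+2\delta R)\,G=WR_U^2+2\delta(VR^2-\nu).
\]
This expresses $G$ algebraically unless $R_U^2+2\delta R\equiv0$.
In that case $R$ is a quadratic polynomial, and so $G$ is a polynomial.
\end{proof}

\section{Branches of algebraic solutions of the base ODE}\label{sec:branches}

In this section $p\ge2$. Let $s$ be the denominator of $p$ and put $w=U^{1/s}$,
so that ODE \eqref{base} has coefficients in $\C(w)$.
Let $G$ be an algebraic solution, of degree $d$ over $\C(w)$.
Its $d$ conjugates also solve \eqref{base}, and they are called its branches.
At any value of $w$, finite or infinite, they are given by $d$ distinct Puiseux series.
The \emph{degree} of a series at $U=\infty$ means its largest exponent of $U$.

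\subsection{Finite points}

\begin{lem}\label{lem:finite}
Every branch of $R$ and of $G$ is bounded near every finite value of $w$.
Hence the symmetric polynomials in the branches of $R$ are polynomials in $w$.
In particular, for integer $p$, every rational solution $G(U)$ is a polynomial.
\end{lem}

\begin{proof}
Suppose that $R\sim a(U-U_0)^{-r}$ with $a\ne0$ and $r>0$.
Since $Y_U=R-F$ and $F$ is bounded, the series for $Y$ contains the power $1-r$.
The left side of \eqref{base} therefore has order at most $(1-r)-2(r+1)=-3r-1$ at $U_0$.
The right side has order at least $-2r$, which is a contradiction.
So $R$ is bounded, and hence so is its primitive $G$.
\end{proof}

\subsection{Branches at infinity}

\begin{lem}\label{lem:infinity}
A Puiseux series at $U=\infty$ solving ODE \eqref{base} is of one of two kinds.

{\rm(i)} $R$ is unbounded. There is at most one such series, denoted $G_\infty$, and it satisfies
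\[
R\sim U^n,\qquad Y\sim\gamma U^3,\qquad \gamma=\frac{2\delta}{n(n+1)} .
\]

{\rm(ii)} $R$ is bounded. Then $Y\sim-U^{p+2}/(p+2)$. If $p>2$, then
\begin{equation}\label{bounded}
R=R_0+aU^{-p/2}+O(U^{1-p})
\end{equation}
for some constants $R_0$ and $a$. If $p=2$, then $\nu=0$ and $R\sim aU^{-2}$ with $a\ne0$.
\end{lem}

\begin{proof}
(i) Let $R\sim aU^r$ with $r>0$. Then $G\sim aU^{r+1}/(r+1)$ and $K\sim arU^{r+1}/(r+1)$,
and so \eqref{base} gives $Y\sim2\delta U^3/(r(r+1))$.
As $n+1>3$, this forces $G\sim W$, whence $r=n$ and $a=1$.

For uniqueness, write \eqref{base} as
\begin{equation}\label{fixed}
G=W+2\delta(RK-\nu)/R_U^2 .
\end{equation}
Suppose that two solutions of this kind differ by a series of degree $l\le3$.
The relative differences in $R$, $K$ and $R_U$ are $O(U^{l-n-1})$.
So the two right sides of \eqref{fixed} differ by $O(U^{l+2-n})$.
This is impossible because $n>2$.

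(ii) Here $G=O(U)$, so
\begin{equation}\label{Ybounded}
Y=-\frac{U^{p+2}}{p+2}\big(1+O(U^{-p})\big).
\end{equation}
Write $R=R_0+a_0U^{-e}+\cdots$ with $a_0\ne0$ and $e>0$.
Then $e\ne1$, since $R$ is the derivative of a Puiseux series.
The left side of \eqref{base} has degree $p-2e$,
and the leading non-constant term of $K$ has degree $1-e$.
If $e<1$, then \eqref{base} gives $p-2e\le1-e$, that is, $e\ge p-1\ge1$.
Hence $e>1$, and $K$ has a finite limit $K_0$.

If $R_0K_0\ne\nu$, then $e=p/2$, and \eqref{base} together with \eqref{Ybounded} gives
\[
R_U^2=\text{const.}\,U^{-p-2}\big(1+O(U^{1-p/2})\big).
\]
This implies \eqref{bounded}.
If $R_0K_0=\nu$, then $p-2e\le1-e$, which gives \eqref{bounded} with $a=0$.

Finally let $p=2$. Since $e>1$, we must have $R_0K_0=\nu$.
If $R_0\ne0$, the right side of \eqref{base} has degree $1-e$, giving $e=1$, which is excluded.
So $R_0=\nu=0$. If $K_0=0$, the right side has degree $1-2e\ne2-2e$.
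So $K_0\ne0$, the right side has degree $-e$, and $e=2$.
\end{proof}

If all branches of $R$ were bounded at infinity,
their symmetric polynomials would be constant by Lemma~\ref{lem:finite},
and then $R$ would be constant. Consequently,
\begin{equation}\label{onebranch}
\text{\emph{an algebraic solution has the branch $G_\infty$ and $d-1$ branches of kind {\rm(ii)}.}}
\end{equation}
In particular, $Y$ is a cubic polynomial for a polynomial wave with integer $p$.
By \eqref{energy}, such a wave has a sech-squared profile if it is solitary.

\subsection{Expansion of the unbounded branch}

\begin{lem}\label{lem:expansion}
Let $r_j=n+1-j(n-2)$. Then $G_\infty=\sum_{j\ge0}G_j$, where $G_0=U^{n+1}/(n+1)$ and,
for $j\geq1$, $U^{-r_j}G_j$ is a polynomial in $U^{-1}$ with constant term $c_j\gamma^j$.
Both $G_1$ and $U^{n-2}G_2$ are cubic polynomials in $U$, and
\[
c_1=1,\qquad c_2=\frac{5(n-2)}{n},\qquad c_3=-\frac{1250}{49}\ \text{ when } n=7 .
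\]
\end{lem}

\begin{proof}
Insert a formal parameter $\eta$ into \eqref{fixed}:
\[
G=G_0+\eta\big(W_1+2\delta(RK-\eta^2\nu)/R_U^2\big).
\]
This determines $G=\sum\eta^jG_j$ recursively.
Let $\mathcal A$ be the ring of power series in $\eta U^{2-n}$ with coefficients in $\C[U^{-1}]$.
If $G\in G_0+\eta U^3\mathcal A$, then $R\in U^n\mathcal A$ and $K\in U^{n+1}\mathcal A$,
while $R_U$ is $U^{n-1}$ times a unit of $\mathcal A$.
Also $\eta^2\nu\in U^{2n+1}\mathcal A$.
So the right side again lies in $G_0+\eta U^3\mathcal A$, and hence $G_j\in U^{r_j}\C[U^{-1}]$.
Since $r_j\to-\infty$, we may put $\eta=1$,
and the resulting series is $G_\infty$ by Lemma~\ref{lem:infinity}(i).

With $L=nU/(n+1)+v$, the first two steps of the recursion give
\[
G_1=W_1+\frac{2\delta}{n^2}U^2L,
\qquad
G_2=\frac{2\delta}{n^2}U^{2-n}\Big((L+V)G_{1,U}-G_1-\frac2nULG_{1,UU}\Big).
\]
The last bracket is a cubic with leading coefficient $5(n-2)\gamma/(n+1)$.
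This yields $c_1$ and $c_2$.

The leading coefficients of the $G_j$ do not involve $v$, $\nu$ or $W_1$,
so these can be set to zero in computing $c_3$. For $n=7$ we then have $\delta=28\gamma$ and
\[
G=\tfrac18U^8+\gamma U^3+c_2\gamma^2U^{-2}+c_3\gamma^3U^{-7}+\cdots .
\]
The coefficient of $U^{-2}$ in \eqref{base3} gives $\frac{35}{2}c_3-15c_2=-140c_2$,
where $c_2=\frac{25}{7}$. Hence $c_3=-\frac{1250}{49}$.
\end{proof}

\section{Classification of closed-form waves}\label{sec:classify}

\subsection{Powers $\boldsymbol{p>3}$}

\begin{thm}\label{thm:high}
Let $p>3$ be rational, with $p\ne4$.
Then the base ODE \eqref{base} has no algebraic solution, for any values of its constants.
Hence system \eqref{sys} has no algebraic travelling wave, whether solitary or not.
\end{thm}

\begin{proof}
Suppose that an algebraic solution exists, and let $R^{(1)},\dots,R^{(d)}$ be the branches of $R$.
By Lemma~\ref{lem:finite}, the traces $\sum_iR^{(i)}$ and $\sum_i(R^{(i)})^2$
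contain no negative powers of $U$. Their branches are described by \eqref{onebranch}.

Let $p\ne6$, and consider the negative power $U^{3-p}$ in the first trace.
In the unbounded branch, $G_0$ and $G_1$ contribute no negative powers to $R$,
and the $G_j$ with $j\ge3$ contribute only exponents at most $4-2p<3-p$.
So the coefficient comes from the leading term of $G_2$, and it equals
\[
(4-p)\,c_2\gamma^2\ne0 .
\]
By \eqref{bounded}, a bounded branch contains only the exponents $0$, $-p/2$,
and exponents at most $1-p$. None of these equals $3-p$. This is a contradiction.

Let $p=6$, and consider the power $U^{-1}$ in the second trace.
A bounded branch has $R^2=R_0^2+O(U^{-3})$ and does not contribute.
In the unbounded branch, $R=U^7+R_1+R_2+R_3+O(U^{-13})$, where $R_j=G_{j,U}$.
By Lemma~\ref{lem:expansion}, $R_1$ and $U^7R_2$ are polynomials, and
\[
R_1\sim3\gamma U^2,\qquad R_2\sim-2c_2\gamma^2U^{-3},\qquad R_3\sim-7c_3\gamma^3U^{-8}.
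\]
So $U^{-1}$ occurs in $R^2$ only through $2U^7R_3+2R_1R_2$, with coefficient
\[
-(14c_3+12c_2)\gamma^3=\tfrac{2200}{7}\gamma^3\ne0 .
\]
This is again a contradiction. The last statement follows from Lemma~\ref{lem:alg}.
\end{proof}

\subsection{Meromorphic waves}

The next proof uses Nevanlinna's functions $m$, $N$ and $T=m+N$,
together with three standard facts about a non-constant meromorphic function $f$ \cite{Hay}:
\begin{itemize}
\item $N(r,1/(f-b))\le T(r,f)+O(1)$ for every $b\in\C$;
\item $f$ is rational if $T(r,f)=O(\log r)$ along some sequence $r\to\infty$;
\item $m(r,f^{(j)}/f)=O(\log^+T(r,f)+\log r)$ for $r$ outside a set of finite measure.
\end{itemize}

\begin{thm}\label{thm:mero}
Let $p\ge2$ be an integer. Every meromorphic travelling wave of system \eqref{sys} is algebraic.
If $p=3,4$, it is polynomial. If $p\ge5$, no such wave exists.
\end{thm}

\begin{proof}
By \eqref{Dsys} and \eqref{energy}, the functions $R$, $G$, $K$ are meromorphic in $\xi$ along with $U$.

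Let $\xi_0$ be a pole of $R$. It is also a pole of $U$.
Inverting $U(\xi)$ near $\xi_0$ expresses $G$ as a convergent Puiseux series at $U=\infty$,
which solves \eqref{base} and has $R$ unbounded. So this series is $G_\infty$, and
\[
(DU)^2=2\big(G_\infty(U)-W(U)\big)=2\gamma U^3+\cdots
\]
is a Laurent series in $U^{-1}$ that does not depend on $\xi_0$.
Thus the pole of $U$ is double.
Putting $U=\theta^{-2}$ gives $(D\theta)^2=\gamma/2+O(\theta^2)$,
with an even holomorphic right side and $\theta(\xi_0)=0$.
This determines $\theta$ up to sign.
Hence the germ of $U$ is the same at all poles of $R$.
It follows that the difference of any two poles of $R$ is a period of $U$ and of $R$.

Next, \eqref{Dsys} implies $D^2R=2\delta(K+VR)$, and eliminating $K$ gives
\begin{equation}\label{VR}
\delta V=\frac{D^2R}{2R}-\frac{(DR)^2}{4R^2}-\frac{\delta\nu}{R^2}.
\end{equation}
So $R=D^2U+F(U)$ is a polynomial in $1/R$ and the quotients $D^jR/R$ with $1\le j\le4$.
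Estimating this polynomial on the set where $|R|\ge1$ gives $m(r,R)=O(\log^+T(r,R)+\log r)$.
Therefore $T(r,R)\le2N(r,R)+O(\log r)$ outside a set of finite measure.

If $R$ has at most one pole, it follows that $R$ is rational.
Otherwise its poles form a coset of a discrete group of periods.
If this group has rank two, $R$ is elliptic.
If it has rank one, then $R=f(e^{\alpha\xi})$ with $f$ meromorphic on $\C\setminus\{0\}$,
and $T(r,R)=O(r)$ along a sequence.
An essential singularity of $f$ would make $f$ take some value $b$ infinitely often,
by Picard's theorem, and then $N(r,1/(R-b))/r\to\infty$. So $f$ is rational.

In each case $R$ is a meromorphic function on a sphere or a torus $\Sigma$,
on which $D$ is a holomorphic vector field.
By \eqref{VR} and \eqref{energy}, so are $U$ and $G$. Hence the wave is algebraic.

Now let $p\ge3$. Every branch of $G(U)$ at infinity is the expansion of $G$
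at some pole of $U$ on $\Sigma$, say of order $l$.
There $(DU)^2$ has a pole of order at most $2l+2$.
For a branch of kind (ii), $2Y$ would have a pole of order $(p+2)l>2l+2$.
So there is no such branch, and $d=1$ by \eqref{onebranch}.
Then $G$ is a polynomial by Lemma~\ref{lem:finite}.
For $p\ge5$ this is excluded by Theorem~\ref{thm:high}.
\end{proof}

\subsection{The power $\boldsymbol{p=2}$}

Here the branches of kind (ii) do occur. Put $\kappa=\delta/3=-s_1k$.

\begin{prop}\label{prop:p2}
Let $p=2$, and let $G$ be an algebraic solution of ODE \eqref{base} that is not a polynomial.
Then $\nu=0$, and $\C(U,G)=\C(z)$ for a function $z$ such that
\begin{gather}
U=z-(\zeta+\tfrac12)\kappa+\frac{3\zeta(5-2\zeta)\kappa^2}{z},
\qquad
R=z^2(z-3\zeta\kappa),
\label{Uz}\\
(Dz)^2=\kappa(z-3\zeta\kappa)
\big(z^2+\tfrac32(5-2\zeta)(1-2\zeta)\kappa z+\tfrac32\zeta(5-2\zeta)^2\kappa^2\big),
\label{Dz}
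\end{gather}
where $\zeta\ne0,\frac52$ is a constant.
\end{prop}

\begin{proof}
Let $X$ be the compact Riemann surface of $\C(U,G)$. We have $d\ge2$ by Lemma~\ref{lem:finite}.
By \eqref{onebranch} and Lemma~\ref{lem:infinity}, $\nu=0$ and $R$ has a single pole on $X$, of order three.
The bounded branches supply $2(d-1)$ zeros of $R$, counted with multiplicity.
Hence $2(d-1)\le3$, and so $d=2$.

Write $G=P_0+P_1\sqrt\Delta$ with $\Delta(U)$ a square-free polynomial.
By Lemma~\ref{lem:finite}, $P_0$ and $P_1$ are polynomials,
and $\Delta$ divides $P_1$ because $R=G_U$ is bounded at the zeros of $\Delta$.
The difference $2P_1\sqrt\Delta$ of the two branches has degree four at infinity.
So $\frac32\deg\Delta\le4$, which shows that $X$ is a sphere.
Choose the coordinate $z$ on $X$ with $z=0$ at the bounded branch,
and $z=\infty$, $z/U\to1$ at the unbounded branch. Then
\[
U=z+z_0+\sigma/z,\qquad R=z^2(z-z_1),\qquad \sigma\ne0,\quad z_1\ne0 .
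\]

We claim that $q(z)=(Dz)^2=2Y/U_z^2$ is a cubic polynomial.
At the branch points $z^2=\sigma$ we have $Y=0$.
Otherwise $R_U$ would be finite by \eqref{base}, the ODE \eqref{base3} would be regular,
and $G$ would be holomorphic in $U$, so there would be no branching.
Also $Y_z=(R-F)U_z=0$ at these points. So $q$ is regular there.
At $z=0$, both $Y$ and $U_z^2$ have poles of order four.
At $z=\infty$, $2Y\sim2\gamma z^3=\kappa z^3$. Thus
\[
q=\kappa z^3+q_2z^2+q_1z+q_0 .
\]
From $D^2U=qU_{zz}+\frac12q_zU_z$ we get
\begin{equation}\label{D2U}
D^2U=\tfrac32\kappa z^2+q_2z+\tfrac12(q_1+\sigma\kappa)
+\frac{\sigma q_2}{z}+\frac{3\sigma q_1}{2z^2}+\frac{2\sigma q_0}{z^3}.
\end{equation}
Now $R-D^2U=F(U)$, and $F$ is $U^3$ plus a linear function of $U$.
The coefficients of $z^{-3}$, $z^2$ and $z^{-2}$ give
\begin{equation}\label{coeffs}
q_0=-\tfrac12\sigma^2,\qquad z_0=-\tfrac13z_1-\tfrac12\kappa,\qquad q_1=\sigma(\kappa+\tfrac23z_1).
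\end{equation}

The base ODE reads $qR_z^2=4\delta RK$, so $q(z_1)=0$. Write $q=(z-z_1)h(z)$.
The function $A=\sqrt R=z\sqrt{z-z_1}$ satisfies $(DA)^2=\delta K$, and hence $D^2A=\delta VA$.
On the other hand, direct differentiation gives
\[
D^2A/A=\big(\tfrac12q_z+h+\tfrac14zh_z\big)/z .
\]
Comparing residues at $z=0$ yields $3\kappa\sigma=\frac12q_1-q_0/z_1$.
By \eqref{coeffs}, this means $\sigma=z_1(5\kappa-\frac23z_1)$.
Put $z_1=3\zeta\kappa$. Then $\sigma$, $z_0$, $q_0$, $q_1$ are determined,
and $q_2$ follows from $q(z_1)=0$. The result is \eqref{Uz}--\eqref{Dz}.
\end{proof}

\begin{thm}\label{thm:p2}
Let $p=2$. A solitary wave of system \eqref{sys} is algebraic if and only if it is meromorphic.
A non-polynomial wave of this kind exists if and only if $s_1=-1$ and $s_2=-\sgn k$.
It is then unique up to translation and a constant phase, and it is given by
\begin{equation}\label{new2}
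\begin{gathered}
U=4k+\frac{3k}{2}\,\frac{\sech^4y}{2+\sech^2y},
\qquad
B=\frac{3|k|^{3/2}}{\sqrt8}\tanh y\,(2+\sech^2y),\\
y=\frac{|k|}{\sqrt8}\,\xi,\qquad c=-\frac{19}{2}k^2,\qquad \varpi=-4k^2 .
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
Consider a non-polynomial algebraic solitary wave, and apply Proposition~\ref{prop:p2}.
Complex conjugation acts on $X$, and it fixes each of the two points over $U=\infty$
because $R$ behaves differently at them.
So $z$ is a real rational function of $U$ and $G$.
Hence $\zeta$ is real, and $z(\xi)$ is a real non-constant solution of $z'^2=\frac13s_1q(z)$.
By \eqref{Uz}, $z(\xi)$ is finite, never vanishes, and has limits as $\xi\to\pm\infty$.
These limits must be a multiple root $z_*$ of $q$.

At $z=z_1$, the quadratic factor in \eqref{Dz} equals $3\zeta(8\zeta^2-25\zeta+20)\kappa^2$,
which is non-zero for real $\zeta\ne0$. So $z_1$ is a simple root,
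and $z_*$ is a double root of the quadratic factor. Its discriminant is
\[
\tfrac34(5-2\zeta)^2(2\zeta-3)(6\zeta-1)\kappa^2 ,
\]
whence $\zeta=\frac16$ or $\zeta=\frac32$.
Up to translation, the only bounded non-constant solution is
\[
z=z_*+(z_1-z_*)\sech^2(\lambda\xi),\qquad 4\lambda^2=\tfrac13s_1\kappa(z_*-z_1)>0 .
\]

If $\zeta=\frac16$, then $z_*=-\frac73\kappa$ and $z_1=\frac12\kappa$,
so $z(\xi)$ passes through zero. This case is excluded.

If $\zeta=\frac32$, then $z_*=3\kappa$ and $z_1=\frac92\kappa$, so $4\lambda^2=-\frac12s_1k^2$.
Hence $s_1=-1$, $\kappa=k$, and $z=\frac32k(2+\sech^2y)$.
Formulas \eqref{Uz} and \eqref{vars} now give $U$ as in \eqref{new2}, and
\[
s_2|B|^2=-\tfrac98k^3\tanh^2y\,(2+\sech^2y)^2 .
\]
Thus $s_2=-\sgn k$.
Since $\nu=0$ means $J=0$, $B$ is a constant phase times a real analytic function,
and so it is given by \eqref{new2}.
The constants $c$ and $\varpi$ are then fixed by system \eqref{UB}.

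Conversely, Appendix~\ref{sec:identities} shows that \eqref{new2} solves system \eqref{UB}.
It is algebraic, since $U$ and $|B|^2$ are rational in $\sech^2y$.
It is not polynomial, since $|B|^2$ is finite at the complex poles of $U$ where $\sech^2y=-2$.
Finally, both \eqref{new2} and the sech-squared waves are meromorphic,
and meromorphic waves are algebraic by Theorem~\ref{thm:mero}.
\end{proof}

\section{New phase-modulated solitary waves}\label{sec:features}

\subsection{Features of the wave for $\boldsymbol{p=2}$}

In the normalization $s_2=1$ used in Ref.~\cite{AHZW} for even $p$,
the wave \eqref{new2} exists for $s_1=-1$ and every $k<0$. It is subsonic ($c<0$).
The gKdV component has a single peak of height or depth $|k|/2$ on the background $4k$.
The LS component has a linear phase and vanishes at the centre.
Its amplitude rises monotonically with $|\xi|$ to the tail value $3|k|^{3/2}/\sqrt2$.
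Both components approach their backgrounds like $e^{-4|y|}$.
The regularized mass and charge are
\[
\int(U-4k)\,d\xi=6\sqrt2\,\sgn(k)\Big(1-\frac{\ln(2+\sqrt3)}{\sqrt3}\Big),
\qquad
\frac12\int\big(|B|^2-\tfrac92|k|^3\big)\,d\xi=-\frac{57\sqrt2}{10}k^2 .
\]

\subsection{Solutions for $\boldsymbol{p=\frac12}$}

For the Schamel nonlinearity, the natural variable is a square root of $U$.
Given $a>0$ and $s_1=\pm1$, define
\begin{equation}\label{wS}
\begin{gathered}
w(y)=\frac{a}{2-s_1\sqrt{4+a}\,\cosh(\sqrt a\,y)},\\
S=w^4+10w^3+\big(30-\tfrac12a\big)w^2+S_0,\qquad S_0=-\tfrac14(60-a)(10-a).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:schamel}
Let $p=\frac12$, $k>0$, $s_1=\pm1$, and let $(a,s_2)$ be as in Table~\ref{tab}.
Then system \eqref{sys} has a smooth solitary wave \eqref{wave} with $u>0$, given by
\[
U=\frac{w^2}{100k^2},\quad
|B|^2=\frac{s_2S}{10^4k^3},\quad
y=\frac{\xi}{\sqrt{600k}},\quad
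c=\frac{180+a}{600k},\quad
\varpi=\frac{6-a}{240k}.
\]
For $a<6$, the phase of $B$ is $\pm\sqrt I\int dy/|S|$, where $I=\frac52(6-a)S_0^2$.
In the other cases $B$ can be taken real.
\end{thm}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $s_2$ & $S$ & LS component & phase kink\\
\hline\hline
$0<a<6$ & $-1$ & see \eqref{wS} & grey & yes\\
$6$ & $-1$ & $(w+3)^2(w^2+4w-6)$ & black & no\\
$10$ & $1$ & $w^2(w+5)^2$ & zero tail & no\\
$60$ & $-s_1$ & $w^3(w+10)$ & zero tail & no\\
\hline
\end{tabular}
\medskip
\caption{Solitary waves for $p=\frac12$}\label{tab}
\end{table}

\begin{proof}
The function $w$ is smooth, has the sign $-s_1$, and satisfies $w_y^2=w^2(a-4w-w^2)$.
Put $Q=\frac52(a-6)-6w^2$. Appendix~\ref{sec:identities} gives the identities
\begin{equation}\label{ids}
(w^2)_{yy}+6S=40w^3+(180+a)w^2+6S_0,
\qquad
S_{yyy}=4QS_y+2Q_yS .
\end{equation}
Since $\frac23s_1U^{3/2}=-w^3/(1500k^3)$, the first identity is the first equation in \eqref{UB}.
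The second equation in \eqref{UB} is $B_{yy}=QB$.

By the second identity, $\frac12SS_{yy}-\frac14S_y^2-QS^2$ is constant.
Letting $y\to\infty$ shows that this constant is $I$, and $I\ge0$ in all cases in the table.
Choose a point $y_0$ with $S(y_0)\ne0$, and let $\epsilon$ be the sign of $S(y_0)$.
Let $b$ solve $b_{yy}=Qb$ with
\[
b=|S|^{1/2},\qquad b_y=\big(\tfrac12\epsilon S_y\pm i\sqrt I\big)|S|^{-1/2}\qquad\text{at }y_0 .
\]
Then $|b|^2$ and $\epsilon S$ solve the same linear third-order ODE in \eqref{ids},
and they agree to second order at $y_0$. Hence $|b|^2=\epsilon S$ everywhere.
In particular $S$ does not change sign, and its sign as $y\to\infty$ shows that $\epsilon=s_2$.
Take $B=b/(100k^{3/2})$.
The statements about the phase follow from $\operatorname{Im}(\bar bb_y)=\pm\sqrt I$.
\end{proof}

For $a<6$ we have $S-S_0=w^2\big((w+5)^2+5-\frac12a\big)>0$, and so $0<|S|<|S_0|$.
Thus the LS amplitude stays below its tail without vanishing,
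and the nonlinear part of the phase is a monotone kink.
All of these waves are supersonic, and $u$ has zero background.

\section{Concluding remarks}\label{sec:conclude}

For integer $p\ge2$, the polynomial waves of Ref.~\cite{AHZW} and the family \eqref{new2}
together exhaust the meromorphic solitary waves of the gKdV-LS system.
For $p=2$ and $p\ge5$, they also exhaust the algebraic solitary waves.
Rational solutions of the base ODE give nothing new when $p\geq2$,
and no algebraic ansatz can reach a power $p>4$.
These statements concern closed forms only.
They do not say that solitary waves are absent for large $p$.

Some cases are not settled here.
For $p=3,4$, algebraic waves with branch points in the complex $\xi$-plane have not been excluded;
by the proof of Theorem~\ref{thm:mero}, they would contain a branch of kind (ii).
The case $p=1$, which is a cubic H\'enon-Heiles system with integrable subcases \cite{HP},
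has not been treated.
For non-integer $p<3$, no claim of completeness is made.
The stability of the new waves is also open.

\appendix
\section{Verification of the solutions}\label{sec:identities}

\underline{The case $p=2$.}
Put $\chi=2+\sech^2y$ and $\varphi=\sech^4y/\chi=\chi-4+4/\chi$.
Since $(\chi\tanh y)_y=3\sech^4y$, we have
\[
(\chi\tanh y)_{yy}=-12\varphi\,\chi\tanh y .
\]
With $U=4k+\frac32k\varphi$ and $y=|k|\xi/\sqrt8$, this is $B''+(kU-4k^2)B=0$.
Next, $\chi_y^2=4(\chi-2)^2(3-\chi)$ gives
\begin{align*}
\varphi_{yy}
&=-6\chi^2+28\chi-40+112\chi^{-1}-384\chi^{-2}+384\chi^{-3}\\
&=6\varphi^3+48\varphi^2+52\varphi-24+6\chi^2(3-\chi).
\end{align*}
Also
\[
U''=\tfrac{3}{16}k^3\varphi_{yy},\qquad
\tfrac13U^3=k^3\big(\tfrac98\varphi^3+9\varphi^2+24\varphi+\tfrac{64}{3}\big),\qquad
s_2|B|^2=-\tfrac98k^3\chi^2(3-\chi).
\]
Therefore $U''-\frac13U^3+s_2|B|^2+\frac{19}{2}k^2U=\frac{73}{6}k^3$, as required.

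\medskip
\underline{The case $p=\frac12$.}
From $w_y^2=w^2(a-4w-w^2)$ we obtain
\[
(w^j)_{yy}=j^2aw^j-2j(2j+1)w^{j+1}-j(j+1)w^{j+2}.
\]
The case $j=2$ gives the first identity in \eqref{ids}. The cases $j=2,3,4$ give
\[
S_{yy}=-20w^6-192w^5+(19a-600)w^4+100(a-6)w^3+2a(60-a)w^2 .
\]
The derivative of this polynomial with respect to $w$ is
\[
-120w^5-960w^4+(76a-2400)w^3+300(a-6)w^2+4a(60-a)w ,
\]
which equals $4QS_w-24wS$. Multiplying by $w_y$ gives the second identity.

\end{document}
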